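# Curing the UV/IR mixing to all orders for translation-invariant ⋆ products of any rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quartic scalar theory on $\mathbb R^4$ with a translation-invariant $\star$ product and add the term $a/|\Theta p|^2$ to its inverse propagator. We prove that this model is renormalizable to all orders for every nonzero noncommutativity matrix $\Theta$. Its Schwinger functions converge as tempered distributions when the cutoff is removed, and the UV/IR mixing leaves only powers of logarithms. The parameter $a$ needs no counterterm, and the coupling and wave function counterterms are those of the commutative planar theory. The result includes the degenerate case, in which time commutes with space and the propagator has no ghost. The renormalizable real scalar model previously known in that case breaks translation invariance.

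## 1. Introduction and motivation

Field theories on noncommutative spaces arise from limits on localization at the Planck scale [1] and from open strings in a background field [2]; see [3] for a review. The main obstacle to their renormalization is the ultraviolet/infrared (UV/IR) mixing [4]. The oscillating phases make certain subgraphs finite but singular at small momenta, and repeated insertions of these subgraphs diverge. Convergence results for some classes of graphs were obtained in [5]. A Wilsonian analysis, with a resummation of the singular tadpole, was given in [6].

On four-dimensional Moyal space, two modifications of the $\phi^4$ action are known to restore renormalizability. Grosse and Wulkenhaar [7] add a harmonic potential, which breaks translation invariance. Gurau, Magnen, Rivasseau and Tanasa [8] add a term $a/(\theta^2p^2)$, which preserves it. The renormalization group functions of the second model were studied in [9].

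The mixing also occurs for other translation-invariant products, such as the Wick-Voros one [10]. Tanasa and Vitale [11] applied the modification of [8] to these products. They showed that it works at one loop and for chains of tadpole insertions. They left two questions open: renormalizability to all orders, and the meaning of the ghost in their propagator. The products have since been classified [12, 13, 14], and their Feynman integrals reduce to Moyal ones at any order [13]. Together with [8], this answers the first question when $\Theta$ is a multiple of the standard symplectic matrix.

These renormalization results assume that $\Theta$ is invertible, so that time does not commute with space. Perturbative unitarity then fails with the usual Feynman rules [15]. A commuting time requires $\Theta$ to have rank two. Grosse and Vignes-Tourneret [16] proved renormalizability in that case, using a harmonic potential and an additional nonlocal counterterm. To our knowledge, no translation-invariant real $\phi^4$ model has been proved renormalizable in rank two.

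In this paper we prove renormalizability for every $\Theta\neq0$. We also prove that the cutoff can be removed in all Schwinger functions, with explicit bounds at their infrared singularities.

Rank two needs a different argument from that of [8]. There the added term matters only in a bounded region of momentum space. In rank two it matters along the whole plane $\ker\Theta$, at arbitrarily large momenta. Near that plane a derivative of the propagator costs a factor $|p|$ instead of gaining $1/|p|$, so the usual estimates for Taylor subtractions and integrations by parts fail. We therefore split the full propagator into a smooth part and a rough part. The rough part is never differentiated and is small in $L^1$. The main step is to show that this splitting reproduces itself at each order.

The tools we borrow are skeleton expansions [17], flow equations [18], multiscale power counting [19], Filk's computation of the phases [20], and integration by parts against these phases as in [8].

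Section 2 recalls the products and the phases of their graphs. Section 3 introduces the model, discusses ghosts and states the theorem. Section 4 constructs the counterterms, and Section 5 bounds the amplitudes at any order. Section 6 contains conclusions and perspectives.

## 2. Translation-invariant products and their phases

Let $e_p(x)=e^{ip\cdot x}$. A translation-invariant product is given by $e_p\star e_{p'}=e^{\alpha(p+p',p)}e_{p+p'}$. We take $\alpha$ smooth, and we require the product to be associative, with unit $1$ and with complex conjugation as involution. The classification [12, 13] (see also [14, eq. (2.17)]) states that

$$\alpha(p+p',p)=\eta(p)+\eta(p')-\eta(p+p')-\tfrac i2\,p\cdot\Theta p'. \tag{2.1}$$

Here $\Theta$ is real and antisymmetric, $\eta(0)=0$ and $\overline{\eta(p)}=\eta(-p)$.

The substitution $\tilde\phi\mapsto e^{\eta}\tilde\phi$ turns this product into the one with $\eta=0$. It preserves integrals and commutes with Fourier multipliers. The momentum space Schwinger functions of the two theories therefore differ only by a factor $e^{-\eta(p)}$ for each external field. We work with the rescaled field from now on.

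We assume $\Theta\ne0$, so its rank $r$ is 2 or 4. We write $p=(k,q)$ with $k\in\ker\Theta$ and $q\in\operatorname{ran}\Theta$. Then $|\Theta p|$ is comparable to $|q|$.

A *graph* is a connected ribbon graph with four-valent vertices and $N>0$ labelled external legs. A subgraph $H$ consists of $V(H)$ vertices and $L(H)$ of the lines between them. It has $N(H)=4V(H)-2L(H)$ legs, a positive even number if $H$ is not empty. Moreover

$$N(H\cup K)+N(H\cap K)=N(H)+N(K). \tag{2.2}$$

For a set $B$ of legs, $p_B$ denotes the sum of their incoming momenta. The symbol $\int_{G/H}$ denotes integration, with measure $d^4\ell/(2\pi)^4$, over the loop momenta that remain when each component of $H$ is shrunk to a point.

Each vertex carries the phase $\exp(-\frac i2\sum_{u<v}p_u\cdot\Theta p_v)$. Let $e^{i\varphi}$ be the product of these phases. By [20], contracting a spanning tree $T$ preserves $\varphi$. It leaves a single vertex, the rosette, on which the loop lines form arcs. For a loop line $f$ with momentum $\ell_f$,

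$$\varphi=-\ell_f\cdot\Theta Q_f+(\text{terms independent of }\ell_f),\qquad Q_f=\sum_{f'\text{ crossing }f}\pm\,\ell_{f'}+p_B, \tag{2.3}$$

where $B$ is the set of external legs under the arc. We call $f$ *twisted* if $Q_f$ does not vanish identically. This means that $f$ crosses another arc or separates the external legs.

A graph without twisted lines is planar and has one face broken by external legs. We call it *regular*. Its phase is that of a single vertex carrying its legs.

A subgraph $H$ is *untwisted* if $\varphi$ does not change when any momentum is added around any cycle of $H$. If $T$ spans each component of $H$, this says that no loop line of $H$ is twisted. Regular subgraphs are untwisted, and so are subgraphs of untwisted subgraphs.

## 3. The model and the main result

For $m>0$ and $a>0$ we consider

$$S=\int d^4x\Big[\frac12\,\phi\star D(-i\partial)\phi+\frac\lambda4\,\phi^{\star4}\Big],\qquad D(p)=p^2+m^2+\frac a{|\Theta p|^2}. \tag{3.1}$$

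The propagator is $C=1/D$, extended by zero on $\ker\Theta$. We also set $C_0=1/(p^2+m^2)$. When $|\Theta p|=\theta|p|$, this is the model of [8, 11], up to the normalization of $\lambda$.

Two remarks explain this choice in rank two. First, the one-loop self-energy contains the non-planar tadpole, which behaves like $|\Theta p|^{-2}$ as $q\to0$. This is not integrable in the two variables $q$. With the isotropic term $a/(\theta^2p^2)$, the propagator does not vanish at $q=0$, $k\neq0$. The first correction to the two-point function then already fails to be locally integrable.

Second, the ghost found in [11] is absent. Choose the time axis in $\ker\Theta$. Then $D=p_0^2+E(\mathbf p)^2$, with $E^2=\mathbf p^2+m^2+a/|\Theta p|^2$ independent of $p_0$. Hence

$$\int\frac{dp_0}{2\pi}\,e^{ip_0x^0}C(p)=\frac{e^{-E(\mathbf p)|x^0|}}{2E(\mathbf p)}. \tag{3.2}$$

The free covariance is reflection positive, because $e^{-E(x^0+y^0)}/2E$ is a positive kernel. The interaction is local in time.

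To introduce the cutoff, let $\chi$ be smooth, radial and non-increasing, equal to 1 for $|p|\le1$ and to 0 for $|p|\ge2$. Put $\chi_j(p)=\chi(2^{-j}p)$ for $j\geq0$, $\chi_{-1}=0$ and $\psi_j=\chi_j-\chi_{j-1}$. The theory with cutoff $\rho\in\mathbb N$ has covariance $\chi_\rho C$ and interaction

$$\int d^4x\Big[\frac{\lambda_\rho}4\,\phi^{\star4}+\frac{z_\rho}2(\partial\phi)^2+\frac{\mu_\rho}2\,\phi^2\Big]. \tag{3.3}$$

Let $W_N$ be its connected Schwinger functions, with the delta function of momentum conservation removed.

All quantities below depend on $\rho$ and are formal power series in $\lambda$. Limits and estimates are meant for each coefficient, and estimates are uniform in $\rho$. The letter $c$ denotes a constant and $P$ a polynomial with nonnegative coefficients. Both may change from line to line. They may depend on $m$, $a$, $\Theta$, the graph, the order and the number of derivatives.

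We call $(p_1,\dots,p_N)$ *non-exceptional* if $\Theta p_B\ne0$ for every nonempty proper set $B$ of legs. With $B$ running over these sets, put

$$\mathcal L=\log\Big(2+\sum_u|p_u|+\sum_B|\Theta p_B|^{-1}\Big).$$

**Theorem.** *For every $\Theta\neq0$, $m>0$ and $a>0$ there are real formal series $\lambda_\rho=\lambda+O(\lambda^2)$ and $z_\rho,\mu_\rho=O(\lambda)$ with the following properties at every order in $\lambda$.*

1. *Each $W_N$ converges as $\rho\to\infty$, both pointwise at non-exceptional momenta and as a tempered distribution.*
2. *Uniformly in $\rho$,*
$$|W_2|\le P(\mathcal L)\,C(p),\qquad |W_N|\le P(\mathcal L)\prod_{u=1}^NC(p_u)\quad(N\ge4). \tag{3.4}$$
3. *The series $\lambda_\rho$ and $z_\rho$ do not depend on $\Theta$ or $a$. They are those of the planar matrix $\phi^4$ theory on commutative $\mathbb R^4$, normalized at zero momentum.*

The proof uses the identity

$$C_0-C=\frac{a\,C_0C}{|\Theta p|^2}=\frac{a\,C_0}{a+|\Theta p|^2(p^2+m^2)}. \tag{3.5}$$

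For both values of $r$ it gives

$$\int d^4p\;\psi_j\,(C_0-C)\le c\,2^{(2-r)j}\int_{|q|\le2^{j+1}}\frac{d^rq}{1+4^jq^2}\le c\,(1+j)\,2^{-2j}. \tag{3.6}$$

Thus $C_0-C$ is small in $L^1$, although it equals $C_0$ on $\ker\Theta$.

## 4. Skeleton graphs and counterterms

A *skeleton* is a graph whose proper connected subgraphs all have at least four legs. Its connected subgraphs are again skeletons. A skeleton with two or four legs has no bridge, since the two sides of a bridge have $N+2$ legs in total.

With the normalization (3.3), each ribbon graph has combinatorial weight one, because an automorphism fixing a leg is trivial. Let $\mathcal G=W_2$, and let $I_G$ be the amputated amplitude of $G$ with $\mathcal G$ on each line. The usual skeleton expansion reads

$$\mathcal G=\chi_\rho C\sum_{n\ge0}(\chi_\rho C\,\Pi)^n,\qquad \Pi=\sum_{N(G)=2}(-\lambda_\rho)^{V(G)}I_G-z_\rho p^2-\mu_\rho, \tag{4.1}$$

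$$W_N=\prod_u\mathcal G(p_u)\sum_{N(G)=N}(-\lambda_\rho)^{V(G)}I_G\qquad(N\geq4), \tag{4.2}$$

where the sums over $G$ run over skeletons.

We use two classes of functions. Members of both are required to converge pointwise as $\rho\to\infty$.

- $f\in\mathcal S^d$ if $f$ is smooth and $|\partial^\beta(\psi_jf)|\le P(j)2^{(d-|\beta|)j}$ for all $\beta$ and $j$. The derivatives then converge too, by the Arzelà-Ascoli theorem.
- $f\in\mathcal R$ if $f$ is measurable, $|\psi_jf|\le P(j)2^{-2j}$ and $\int|\psi_jf|\le P(j)2^{-j}$.

We have $\mathcal S^d\mathcal S^{d'}\subset\mathcal S^{d+d'}$ and $\chi_\rho C_0\in\mathcal S^{-2}$. We shall prove by induction on the order in $\lambda$ that

$$\mathcal G=F_0+F_1+F_2,\qquad F_0\in\mathcal S^{-2},\quad F_1\in\mathcal S^{-4},\quad F_2\in\mathcal R. \tag{4.3}$$

The three functions are real, even and supported in $|p|\le2^{\rho+1}$, and $F_0$ is $O(4)$ invariant. At order zero we take $F_0=\chi_\rho C_0$, $F_1=0$ and $F_2=\chi_\rho(C-C_0)$, which is allowed by (3.6).

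Order $n$ of $\Pi$ involves only the orders below $n$ of $\mathcal G$. We may therefore assume (4.3) while studying $\Pi$. The induction is closed in Section 5.

We expand each line according to (4.3). It receives a *colour* 0, 1 or 2, and we write $F_l$ for the function on the line $l$. Lines of colour 0 or 1 are *smooth*, and lines of colour 2 are *rough*. A *block* is a connected subgraph with four legs whose lines all have colour 0. A single vertex is a block. A *block partition* $\pi$ is a family of vertex-disjoint blocks covering all vertices.

We first omit all phases. For a skeleton $K$ with smooth lines and $s\ge-1$, define

$$A_K^{>s}=\sum_\pi\prod_{K'\in\pi}\gamma_{K'}\int_{K/\pi}\prod_{l\notin\pi}(1-\chi_s)F_l. \tag{4.4}$$

For a vertex we set $\gamma=1$. For any other block $K$, the partition $\{K\}$ contributes $\gamma_K$. We fix this constant recursively by requiring $A_K^{>-1}=0$ at zero momenta. For $s\geq0$ let $\Delta_K^s=A_K^{>s-1}-A_K^{>s}$. The next lemma is the flow equation argument of [18], applied to one graph.

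**Lemma 1.** *Let $K$ have $n_1$ lines of colour 1, and put $\omega=4-N(K)-2n_1$. If $s\geq 0$ and all leg momenta have norm at most $2^{s+1}$, then*

$$|\partial^\beta\Delta_K^s|\le P(s)2^{(\omega-|\beta|)s}. \tag{4.5}$$

*If $N(K)\ge4$, the same bound holds for $A_K^{>s}$. In both cases the function and its derivatives converge as $\rho\to\infty$.*

*Proof.* We use induction on the number of lines, the case of a vertex being trivial. Writing $1-\chi_{s-1}=\psi_s+(1-\chi_s)$ on each line gives

$$\Delta_K^s=\sum_{E\ne\emptyset}\int\prod_{l\in E}\psi_sF_l\prod_{K'}A_{K'}^{>s}.$$

Here $E$ is a set of lines and $K'$ runs over the $n$ components of $K\setminus E$. Each $K'$ has fewer lines than $K$ and at least four legs. Its leg momenta have norm at most $2^{s+1}$ on the support of the integrand. There are $|E|-n+1$ loop integrals, so the power of $2^s$ is

$$4(|E|-n+1)-2|E|+\sum_{K'}\big(4-N(K')\big)-2n_1=\omega.$$

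Each derivative gains $2^{-s}$. This proves (4.5).

Now let $N(K)\ge4$, so that $\omega\le0$. For $s>\rho$, $A_K^{>s}$ equals $\gamma_K$ if $K$ is a block and vanishes otherwise. If $\omega-|\beta|<0$, we can therefore sum (4.5) in $\partial^\beta A_K^{>s}=\sum_{s'>s}\partial^\beta\Delta_K^{s'}$.

In the remaining case $K$ is a block and $\beta=0$. Then $A_K^{>s}(0)=-\sum_{s'\le s}\Delta_K^{s'}(0)$ is bounded by $P(s)$. The gradient bound just proved extends this to the stated domain. Convergence follows at each step by dominated convergence. ∎

We now restore the phases. Define the bare coupling by

$$-\lambda_\rho=\sum_K(-\lambda)^{V(K)}\gamma_K. \tag{4.6}$$

The sum runs over regular four-leg skeletons of colour 0, with legs labelled in cyclic order. For a coloured skeleton $G$, put

$$A_G=\sum_\pi\prod_{K\in\pi}\gamma_K\int_{G/\pi}e^{i\varphi}\prod_{l\notin\pi}F_l, \tag{4.7}$$

where $\pi$ runs over partitions into *untwisted* blocks. The phase is well defined on $G/\pi$, since it does not depend on the loop momenta inside these blocks.

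Formula (4.6) only provides counterterms for regular blocks. Irregular subgraphs can also diverge inside a planar graph, as was stressed in [21]. The next lemma shows that here they affect only the mass.

**Lemma 2.** *For $N\geq4$, the sum of $(-\lambda_\rho)^{V(G)}I_G$ over skeletons equals the sum of $(-\lambda)^{V(G)}A_G$ over coloured skeletons. For $N=2$ the same holds for the irregular graphs. For the regular ones it holds up to a term independent of $p$.*

*Proof.* Substituting (4.6) at each vertex gives a sum over pairs $(G,\pi)$. In these pairs $G/\pi$ is a skeleton and the blocks of $\pi$ are regular skeletons. The graphs $G$ and $G/\pi$ have the same phase. If $G$ is a skeleton, so is $G/\pi$. It remains to show that two kinds of pairs contribute only constants to regular two-point graphs.

*(a) Pairs in which $G$ is not a skeleton.* We show that $G/\pi$ is a regular tadpole, whose amplitude is constant. By inserting the blocks one at a time, it suffices to treat one nontrivial block $K$.

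Let $H\ne G$ be connected with $N(H)=2$. It meets $K$, since $G/K$ is a skeleton. Each component of $H\cap K$ has at least four legs, and (2.2) gives $N(H\cup K)=6-N(H\cap K)$. Hence $H\cap K$ is connected and $N(H\cup K)=2$. As $G/K$ is a skeleton, $H\cup K=G$.

Neither $K$ nor $G/K$ has a bridge, so $G$ has none. If an external leg were attached to $H$, the other leg of $H$ would be a bridge. Both external legs are therefore attached to vertices of $K$ outside $H$. Thus $G/K$ has both legs at one vertex, and being a skeleton it is a tadpole. Its line $l$ belongs to $H$.

The ends of $l$ are joined by a path in $H\cap K$. The vertices outside $H$ induce a subgraph of $K$ with at most four legs, which is therefore connected. It contains a path joining the external legs. These two paths are disjoint, and $K$ can be drawn in a disc with its legs on the boundary. The two pairs of legs cannot interlace, so the tadpole is regular.

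*(b) Pairs in (4.7) containing an untwisted block $K$ that is not regular.* Choose $T$ to span $K$. For a loop line $f$ of $K$, one can read $Q_f$ on the rosette of $K$. No two arcs of this rosette cross. Since $K$ is not regular, some arc separates its legs into nonempty sets $B$ and $B'$. The total momentum of each set vanishes identically in $G$.

Join the external legs of $G$ at an extra vertex. No path outside $K$ leads from $B$ to $B'$, since momentum could be sent along it. So one of the sets, say $B$, leads to a part of $G$ that has no external legs and is attached through $B$ alone. Since $|B|\le3$ and $G$ is a skeleton, this part has no vertex. Thus $B$ consists of the two ends of a line $l$.

Then $N(K\cup l)=2$, so $G=K\cup l$. The line $l$ crosses no arc and does not separate the external legs. Hence $G$ is regular, and the partition $\{K\}$ contributes the constant $\gamma_K\int F_l$. ∎

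Let $\tau_d$ denote the Taylor polynomial of degree $d$ at $p=0$. Define

$$\Pi_0=\sum_{G\text{ regular, colour }0}(-\lambda)^{V(G)}(1-\tau_2)A_G,\qquad F_0=\chi_\rho C_0\sum_{n\ge0}(\chi_\rho C_0\Pi_0)^n, \tag{4.8}$$

where $G$ has two legs. By $O(4)$ invariance, the quadratic term subtracted in $\Pi_0$ is a multiple of $p^2$. We choose $z_\rho p^2$ equal to it. We choose $\mu_\rho$ equal to the sum of the regular skeletons in (4.1) at $p=0$. Lemma 2 then gives

$$\Pi=\Pi_0+\sum_{\text{other regular }G}(-\lambda)^{V(G)}(1-\tau_0)A_G+\sum_{\text{irregular }G}(-\lambda)^{V(G)}A_G. \tag{4.9}$$

Equations (4.4), (4.6) and (4.8) determine $F_0$, $\lambda_\rho$ and $z_\rho$ recursively, without reference to $\Theta$ or $a$. By Lemma 2, restricted to regular graphs of colour 0, they are the skeleton equations of the planar theory normalized at zero momentum. This gives part 3 of the theorem. At lowest order $\lambda_\rho=\lambda+2\lambda^2\int(\chi_\rho C_0)^2\,d^4\ell/(2\pi)^4+O(\lambda^3)$, in agreement with [9].

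## 5. Quantum corrections at any order: curing the mixing

Fix a coloured skeleton $G$ and an integer $t\ge0$ such that the external momenta have norm at most $2^{t+1}$. Call a subgraph *tame* if it is untwisted and has no rough line. Subgraphs of tame subgraphs are tame.

In (4.7), insert $1=\sum_{j_l\geq0}\psi_{j_l}$ on each line outside $\pi$, and give the lines of $\pi$ the scale $j_l=\infty$. Let $G^i$ consist of all vertices and of the lines with $j_l\ge i$. Let $s$ be the least integer $s\ge t$ for which $H=G^{s+1}$ is tame.

Keep $s$, $H$ and the scales outside $H$ fixed. Then $\pi$ runs over all block partitions of $H$, and the remaining scales in $H$ run freely above $s$. The phase does not depend on the loop momenta of $H$. These sums therefore reconstruct (4.4), and $A_G$ becomes a sum of terms

$$\mathcal T=\int_{G/H}e^{i\varphi}\prod_{K\text{ component of }H}A_K^{>s}\ \prod_{l\notin H}\psi_{j_l}F_l,\qquad j_l\le s. \tag{5.1}$$

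There are at most $P(s)$ terms for each $s$.

For $N=2$ we set aside the term with $H=G$. In every other term, all components have at least four legs and Lemma 1 applies. Each such term converges as $\rho\to\infty$, since its integrand converges boundedly on a fixed compact set. The summable bounds below will therefore also prove convergence of the sums.

Choose a spanning tree $T$ by first spanning the components of $H$ and then adding lines in order of decreasing scale. It spans each component of $G^i$ for every $i\le s+1$. Bound each factor in (5.1) by its supremum, and each loop integral by the volume $c\,2^{4j_l}$. This gives $|\mathcal T|\le P(s)\mathcal B$, with

$$\mathcal B=\prod_K2^{(4-N(K))s}\prod_{l\notin H}2^{-2j_l}\prod_{l\notin H\cup T}2^{4j_l}=\prod_{i=1}^s\ \prod_{K'\text{ component of }G^i}2^{4-N(K')}. \tag{5.2}$$

The second equality is the count made in Lemma 1, applied at each level $i$.

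Let $i_0$ be the lowest scale in $G$ if $N=2$, and let $i_0=0$ if $N\geq4$. Only $G$ itself can have two legs, so $\mathcal B\le4^{i_0}$.

If $G$ is not tame, let $J$ be the largest $i$ for which $G^i$ is not tame. Then $s=\max(t,J)$ and $i_0\le J$. Let $\nu$ be the number of levels $J<i\le s$ at which $G^i$ has a component with at least six legs. Then $\mathcal B\le4^{i_0-\nu}$. Finally, put

$$\kappa_J(Q)=(1+4^J|\Theta Q|^2)^{-3}.$$

**Lemma 3.** *Suppose that $G$ is not tame and that no bridge of $G$ has scale $J$. Then the term (5.1) satisfies one of the bounds*

$$|\mathcal T|\le P(s)\,2^{-J-\nu}, \tag{5.3}$$

$$|\mathcal T|\le P(s)\,4^{i_0}\kappa_J(p_B), \tag{5.4}$$

*where $B$ is a nonempty proper set of external legs.*

*Proof.* *Case 1: $G^J$ contains a rough line $l$.* Its scale is $J$, so it is not a bridge. Fix its momentum and apply (5.2) to $G\setminus l$, with a tree chosen in that graph. All connected subgraphs of $G\setminus l$ have at least four legs, and the levels above $J$ are unchanged. We obtain $P(s)4^{-\nu}$. The remaining integral is $\int|\psi_JF_2|\le P(J)2^{-J}$, which proves (5.3).

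Otherwise $G^J$ has only smooth lines and contains a twisted loop line $f$, of scale $J$. The momentum $\ell_f$ circulates within $G^J$. Apart from the phase, it enters only smooth lines of scale at least $J$ and factors $A_K^{>s}$. Each derivative in $\ell_f$ therefore gains at least $2^{-J}$. By (2.3),

$$e^{i\varphi}=\kappa_J(Q_f)\,\big(1-4^J\partial_{\ell_f}^2\big)^3e^{i\varphi}.$$

After integration by parts, the integrand obeys its previous bound multiplied by $\kappa_J(Q_f)$. Two cases remain.

*Case 2: $f$ crosses a loop line $f'$.* Then $f'$ is twisted, so it lies outside $H$. We integrate over its momentum first. Uniformly in $Q$,

$$\int_{|\ell|\le2^{j_{f'}+1}}d^4\ell\ \kappa_J(Q\pm\ell)\le c\,2^{(4-r)j_{f'}}\,2^{-rJ}.$$

Compared with (5.2), this gains $2^{-r(J+j_{f'})}\le4^{-J-i_0}$. Hence (5.3) holds.

*Case 3: $f$ crosses no loop line.* Then $Q_f=p_B$ with $B$ nonempty and proper, and (5.4) holds. ∎

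We now apply these bounds to the self-energy.

**Lemma 4.** *One has $\Pi=\Pi_0+\Pi_1+\Pi_2+\Pi_3$, with real even summands, where $\Pi_0\in\mathcal S^2$, $\Pi_1\in\mathcal S^0$ and*

$$|\psi_t\Pi_2|\le P(t),\qquad\int|\psi_t\Pi_2|\le P(t)2^{3t},\qquad|\Pi_3|\le\frac{P(\mathcal L)}{|\Theta p|^2}. \tag{5.5}$$

*The functions $\Pi_2$ and $\Pi_3$ converge as $\rho\to\infty$ wherever $\Theta p\ne0$.*

*Proof.* Write $A_G=\sum_t\psi_tA_G$ and use the expansion (5.1), with parameter $t$, in the piece $\psi_tA_G$. Only neighbouring $\psi_t$ overlap, so it suffices to estimate each piece.

Choose an integer $b\ge1$ with $2^{b-1}>L(G)$. Lines of scale below $t-b$ cannot together carry a momentum $p\in\operatorname{supp}\psi_t$. In a nonzero term, both legs are therefore attached to one component $K_i$ of $G^i$, for every $i\le t-b$. The tree path carrying $p$ thus has all its scales at least $t-b$. If its lines are smooth, each $p$-derivative of the factors other than the phase gains $2^{-t}$.

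*Tame graphs.* Here the phase is 1 and $A_G=\sum_{s\geq0}\Delta_G^s$. Let $d=2$ if all lines have colour 0, and $d=0$ otherwise. On $\operatorname{supp}\psi_t$ write

$$(1-\tau_d)A_G=(A_G-A_G^{>t})-\sum_{s\le t}\tau_d\Delta_G^s+\sum_{s>t}(1-\tau_d)\Delta_G^s. \tag{5.6}$$

We claim that $\partial^\beta$ of each of the three parts is bounded by $P(t)2^{(d-|\beta|)t}$.

- The first part is the sum of the terms (5.1) with $s=t$ and $H\ne G$. We use $\mathcal B\le4^{i_0}\le4^t$ and the gain from derivatives. A line of colour 1, inside or outside $H$, supplies a further factor at most $4^{-i_0}$.
- For the second part the claim follows from (4.5) at $p=0$, since $\omega\le d$.
- In the third part, Taylor's formula and (4.5) bound the summand by $P(s)2^{-s}2^{(d+1-|\beta|)t}$ if $|\beta|\le d$. If $|\beta|>d$, the bound is $P(s)2^{(d-|\beta|)s}$. Both sum as claimed.

Thus $\Pi_0\in\mathcal S^2$, and the other tame graphs contribute to $\Pi_1$.

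From now on $G$ is not tame. It has no bridge, so Lemma 3 applies to all its terms.

*Terms in Case 3.* We put these into $\Pi_3$. With $x_J=4^J|\Theta p|^2$, their sum on $\operatorname{supp}\psi_t$ is at most

$$\frac1{|\Theta p|^2}\sum_{J\ge0}P(t+J)\,\frac{x_J}{(1+x_J)^3}\le\frac{P(\mathcal L)}{|\Theta p|^2}.$$

*Terms in Cases 1 and 2.* Suppose first that $J\ge t-b$, or that $N(K_i)\ge6$ for all $J<i\le t-b$. Then $J+\nu\ge s-b$, so (5.3) gives $|\mathcal T|\le P(s)2^{-s}$. These terms sum to at most $P(t)2^{-t}$. Since $\operatorname{supp}\psi_t$ has volume at most $c\,2^{4t}$, we can put them into $\Pi_2$.

In the remaining terms $s=t$, and some $K_i$ with $J<i\le t-b$ has fewer than six legs. It is tame, hence different from $G$, so it has four legs. Two of them are external. By the skeleton property, the other two are the ends of a line $l$, and $G=K_i\cup l$.

The loop lines of $K_i$ are not twisted, so Case 2 cannot occur. Thus $l$ is rough, its scale is $J$, and $Q_l$ equals $0$ or $\pm p$. The term has the form

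$$\mathcal T(p)=\int d^4\ell\ (\psi_JF_2)(\ell)\,e^{-i\ell\cdot\Theta Q_l}\,U(p,\ell),\qquad|\partial_p^\beta U|\le P(t)2^{-|\beta|t}. \tag{5.7}$$

The bound on $U$ is (5.2) for $G\setminus l$, combined with the gain from derivatives. If $Q_l=0$, the term obeys the bounds of $\mathcal S^0$, and we put it into $\Pi_1$.

If $Q_l=\pm p$, we put it into $\Pi_2$. The bound $|\mathcal T|\le P(t)$ is immediate. For the $L^1$ bound, (5.7) allows us to write

$$\psi_t(p)U(p,\ell)=\int d^4x\,e^{ip\cdot x}h(x,\ell),\qquad|h(x,\ell)|\le\bar h(x):=\frac{P(t)\,2^{4t}}{(1+2^t|x|)^5}.$$

Then $\psi_t\mathcal T=\int d^4x\,e^{ip\cdot x}g_x(q)$, where

$$g_x(q)=\int d^4\ell\,(\psi_JF_2)(\ell)\,h(x,\ell)\,e^{\mp i\ell\cdot\Theta q}.$$

We use Plancherel's theorem on $\operatorname{ran}\Theta$ and the Cauchy-Schwarz inequality on $\ker\Theta$. Since $F_2\in\mathcal R$, they give

$$\int d^rq\,|g_x|^2\le c\,2^{(4-r)J}\,\bar h(x)^2\int|\psi_JF_2|^2\le P(J)\,2^{2J-3J}\,\bar h(x)^2\le c\,\bar h(x)^2.$$

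One more application of Cauchy-Schwarz, on $|q|\le2^{t+1}$, yields

$$\int d^4p\,|\psi_t\mathcal T|\le c\,2^{(4-r)t}\,2^{rt/2}\int d^4x\,\bar h(x)\le P(t)2^{3t}.$$

*The subtracted constants.* For a regular graph with a rough line, (4.9) also contains $-A_G(0)$. Only Case 1 occurs for such a graph. Taking $t=0$, we have $s=J$, and every term is bounded by $P(s)2^{-s}$. So this constant is bounded and convergent, and we put it into $\Pi_1$.

Finally, $\Pi$ is even by exchange of the two legs. It is real because reversing all cyclic orders conjugates the phase. We may therefore replace $\Pi_1$, $\Pi_2$ and $\Pi_3$ by their real even parts. ∎

*Proof of the theorem.* We first close the induction (4.3). Let $\widehat\Pi=\Pi_0+\Pi_1$, and define $F_1$ and $F_2$ by

$$F_0+F_1=\chi_\rho C_0\sum_{n\geq0}(\chi_\rho C_0\widehat\Pi)^n,\qquad F_2=\mathcal G-F_0-F_1.$$

By (4.8) and Lemma 4, $F_0\in\mathcal S^{-2}$. Each term of $F_1$ contains a factor $C_0\Pi_1\in\mathcal S^{-2}$, so $F_1\in\mathcal S^{-4}$.

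Lemma 4 also gives $C|\Pi|\le P(\mathcal L)$. By (4.1), this proves the bound on $W_2$ in (3.4).

For two legs, $\mathcal L$ is comparable to $\log(2+D)$. We have $D\ge1/C_0\geq m^2$, and $(\log x)^n/x$ decreases for large $x$. Hence, on $\operatorname{supp}\psi_j$, any expression $P(\mathcal L)C$ is bounded by some $P(j)C_0$. Now

$$F_2=\sum_{n\geq0}\chi_\rho^{n+1}\Big[C^{n+1}\big(\Pi^n-\widehat\Pi^n\big)+\big(C^{n+1}-C_0^{n+1}\big)\widehat\Pi^n\Big].$$

Only finitely many $n$ contribute at each order. On $\operatorname{supp}\psi_j$, the first term in the bracket is at most

$$P(\mathcal L)\,C^2\big(|\Pi_2|+|\Theta p|^{-2}\big)\le P(j)\,C_0C\big(|\Pi_2|+|\Theta p|^{-2}\big).$$

Here $|\Pi_2|$ stands for the sum of the moduli of its coefficients up to the order considered. The second term is at most $P(j)(C_0-C)$. Using (3.5), we obtain

$$|F_2|\le P(j)\big[C_0^2|\Pi_2|+(C_0-C)\big]. \tag{5.8}$$

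By (3.6) and (5.5), this gives both bounds required of $\mathcal R$. Pointwise convergence follows from Lemma 4 off $\ker\Theta$, and from $\mathcal G=0$ on $\ker\Theta$. Thus (4.3) holds at every order.

Now let $N\ge4$, and let $t\geq0$ be the least integer with $\sum_u|p_u|<2^t$. By (5.2), the terms with $s=t$ sum to at most $P(t)$. If $s>t$, then $J=s$. A bridge carries a momentum of norm less than $2^t$, so the term vanishes if a bridge has scale $s$. Otherwise Lemma 3 applies with $i_0=0$. Hence

$$|A_G|\le P(t)+\sum_{s>t}P(s)\Big(2^{-s}+\sum_B\kappa_s(p_B)\Big)\le P(\mathcal L). \tag{5.9}$$

At non-exceptional momenta this series converges, so $A_G$ converges as $\rho\to\infty$. Together with (4.2) and Lemma 2, this gives (3.4) and the pointwise convergence of $W_N$.

Each $\Theta p_B$ is a nonzero linear map on the space $\sum_up_u=0$. The exceptional momenta therefore have measure zero, and $P(\mathcal L)$ is integrable against every Schwartz function. Dominated convergence gives convergence as tempered distributions. Part 3 was proved in Section 4. ∎

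## 6. Conclusion and perspectives

The term $a/|\Theta p|^2$ cures the UV/IR mixing at every order, for all noncommutative products of the form (2.1) on $\mathbb R^4$. Only the mass, the wave function and the coupling are renormalized. In rank two this gives a renormalizable model that is translation invariant, local in time and free of the ghost pole of [11]. A single wave function counterterm suffices, although the commuting and noncommuting directions play different roles.

The proof never differentiates the added term. It therefore holds unchanged if $a$ is replaced by an even measurable function of $p$ lying between two positive constants. In particular, it covers the term $a/(\theta^2p^2)$ for any invertible $\Theta$.

The results are perturbative. We have not tracked the growth of the constants with the order, and the bounds are not uniform as $a\to0$ or $\Theta\to0$. Reflection positivity has been shown only for the free covariance, since our cutoff does not preserve it. A natural next step is to repeat the rank-two construction with a cutoff on spatial momenta alone, and then to study the unitarity of the interacting theory.
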